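\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\EM}{\mathscr{E}_{\mathrm{EM}}}
\newcommand{\Sl}{\mathcal{S}_\lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\scshape A Short Proof of the Existence of Travelling Waves for the Maxwell-Pauli and Maxwell-Schr\"odinger Systems}
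\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a charged quantum particle coupled to the classical field that it generates, either with spin-field coupling (the Maxwell-Pauli system) or without it (the Maxwell-Schr\"odinger system). Petersen and Solovej showed by concentration-compactness that both systems have travelling waves of every nonzero velocity $\bv$ below an explicit speed limit. We give a short, self-contained proof. The functional to be minimized is quadratic in the wave function. The Cauchy-Schwarz inequality therefore shows that a weak limit of a minimizing sequence, if its wave function is nonzero, becomes a minimizer upon normalization. No splitting argument is needed. The proof allows a larger range of speeds in the Pauli case, and it reduces the error in the small velocity expansion of the energy from $O(|\bv|^3)$ to $O(|\bv|^4)$.
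\end{abstract}

\section{Introduction}

Let a particle with spin $\frac12$, mass $m>0$ and charge $Q\neq0$ be described by a wave function $\psi_\rt(t):\R^3\to\mathbb{C}^2$, and let $\bA_\rt(t):\R^3\to\R^3$ be the vector potential of its own electromagnetic field. In Gaussian units and Coulomb gauge the two evolve according to
\begin{equation}\label{MSP}
\begin{split}
\Bigl(\frac1{c^2}\partial_t^2-\Delta\Bigr)\bA_\rt&=\frac{4\pi}{c}P\bJ_j[\psi_\rt,\bA_\rt],\\
i\hbar\partial_t\psi_\rt&=\Bigl(\frac1{2m}\nabla_{j,\bA_\rt}^2+\EM\Bigr)\psi_\rt,\\
\dv\bA_\rt&=0.
\end{split}
\end{equation}
The choice $j=\rS$ gives the Maxwell-Schr\"odinger system and $j=\rP$ gives the Maxwell-Pauli system. The constants $\hbar$ and $c$ are positive, $P=1-\nabla\dv\Delta^{-1}$ is the Helmholtz projection, and
\[
\nabla_{\rS,\bA}=i\hbar\nabla+\frac Qc\bA,\qquad \nabla_{\rP,\bA}=\bm\sigma\cdot\nabla_{\rS,\bA},
\]
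where $\bm\sigma=(\sigma^1,\sigma^2,\sigma^3)$ are the Pauli matrices. The currents and the field energy are
\begin{gather*}
\bJ_\rS[\psi,\bA]=-\frac Qm\re\langle\psi,\nabla_{\rS,\bA}\psi\rangle,\qquad
\bJ_\rP[\psi,\bA]=-\frac Qm\re\langle\psi,\bm\sigma\nabla_{\rP,\bA}\psi\rangle,\\
\EM=\frac1{8\pi}\int_{\R^3}\Bigl(|\nabla\times\bA_\rt|^2+\frac1{c^2}|\partial_t\bA_\rt|^2\Bigr)\,\mathrm{d}\bx .
\end{gather*}
We write $\langle\cdot,\cdot\rangle$ for the pointwise inner product and $(\cdot,\cdot)$ for that of $L^2$. Both are linear in the second argument.

Solitary waves have been constructed for several related models. Examples are the Maxwell-Schr\"odinger equations with electrostatic self-interaction and an external potential, treated by Coclite and Georgiev \cite{CG}, the boson star equation, treated by Fr\"ohlich, Jonsson and Lenzmann \cite{FJL}, and the regularized Landau-Pekar equations, treated by Rademacher \cite{Ra}. For a Pauli particle in an external potential, energy minimization over both the wave function and the magnetic field was studied by Fr\"ohlich, Lieb and Loss \cite{FLL} and later by Breteaux, Faupin and Payet \cite{BFP}. For the translation invariant system \eqref{MSP}, Petersen and Solovej \cite{PS} (see also \cite{Pe}) proved the existence of \emph{travelling waves}
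\begin{equation}\label{travel}
\psi_\rt(t)(\bx)=\ee^{-i\omega t}\psi(\bx-\bv t),\qquad \bA_\rt(t)(\bx)=\bA(\bx-\bv t).
\end{equation}
Theirs is the only proof we know of, and the purpose of this paper is to give a simpler one.

To state the result, let $D^1$ be the Hilbert space of functions $f\in L^6(\R^3)$ with $\nabla f\in L^2$, normed by $\|\nabla f\|_2$. Let $K_S$ be the constant in the Sobolev inequality $\|f\|_6\le K_S\|\nabla f\|_2$. Since $|\nabla|f||\le|\nabla f|$, the same constant works for vector valued $f$, with $|\nabla f|$ the Euclidean norm of the array of all first derivatives. For $\lambda>0$ put
\[
\beta_\rS=0,\qquad \beta_\rP=\frac{8\pi K_S^3Q^2\lambda}{\hbar}.
\]

\begin{theorem}\label{main}
Suppose that $j\in\{\rS,\rP\}$, $\lambda>0$ and $\bv\in\R^3\setminus\{\bm0\}$ satisfy
\begin{equation}\label{speed}
\bv^2+\beta_j|\bv|<c^2.
\end{equation}
Then \eqref{MSP} has a distributional solution of the form \eqref{travel} with $\omega\in\R$, $(\psi,\bA)\in H^1\times D^1$ and $\|\psi\|_2^2=\lambda$.
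\end{theorem}

\begin{remark}
The hypothesis of \cite[Theorem 1]{PS} is $0<|\bv|<\Theta_{j,+}^\lambda=(\beta_j^2+c^2)^{1/2}-\beta_j$. This means that $\bv\neq\bm0$ and $\bv^2+2\beta_j|\bv|<c^2$. Thus Theorem \ref{main} contains that result, and for $j=\rP$ it covers strictly more velocities.
\end{remark}

As in \cite{PS}, we obtain the wave by minimizing a functional under the constraint $\|\psi\|_2^2=\lambda$. The difficulty is that part of the $L^2$-mass of a minimizing sequence might escape to infinity. Most of \cite{PS} is spent on excluding this by the method of Lions \cite{Lions}. That requires strict subadditivity and continuity of the infimum in $\lambda$, a decomposition of both $\psi$ and $\bA$ into distant pieces, and estimates for the gauge transformations that make the pieces of $\bA$ divergence free.

We need none of these steps, because a partial loss of mass would do no harm. For fixed $\bA$ the problem for the wave function is a linear eigenvalue problem. Hence a nonzero weak limit inherits the limiting energy per unit mass, whatever its mass may be, while the field term can only drop. The general strategy of finding a nonzero weak limit and then using the equation it satisfies is an old one; compare Brezis and Lieb \cite{BL} and, more recently, Frank and Loss \cite{FL}. Here its second half reduces to one application of the Cauchy-Schwarz inequality.

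Besides elementary Hilbert space and Fourier theory, we use only the H\"older and Sobolev inequalities and the Rellich-Kondrashov theorem \cite[Chapter 8]{LL}. The latter says that for a cube $\Omega\subset\R^3$ the embedding $H^1(\Omega)\subset L^p(\Omega)$ is compact when $1\le p<6$.

Section \ref{variational} sets up the minimization problem. Section \ref{lower} bounds the functional from below, Section \ref{sign} shows that its infimum is negative, and Section \ref{existence} produces a minimizer. Section \ref{energy}, which is not needed for Theorem \ref{main}, sharpens the effective mass estimate of \cite{PS}. Throughout, $j$, $\lambda$ and $\bv$ are as in Theorem \ref{main}.

\section{Reduction to a Variational Problem}\label{variational}

To treat both models at once, for $\ba\in\R^3$ and $\zeta\in\mathbb{C}^2$ we write $[\ba]\zeta=(a^1\zeta,a^2\zeta,a^3\zeta)$ if $j=\rS$ and $[\ba]\zeta=(\bm\sigma\cdot\ba)\zeta$ if $j=\rP$. Then
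\begin{equation}\label{current}
\nabla_{j,\bA}=\nabla_{j,\bm0}+\frac Qc[\bA],\qquad
\ba\cdot\bJ_j[\psi,\bA]=-\frac Qm\re\bigl\langle[\ba]\psi,\nabla_{j,\bA}\psi\bigr\rangle .
\end{equation}
The Pauli matrices are Hermitian and satisfy $\sigma^k\sigma^\ell+\sigma^\ell\sigma^k=2\delta^{k\ell}$. In both models we therefore have
\begin{equation}\label{isometry}
\re\bigl\langle[\ba]\zeta,[\bb]\zeta\bigr\rangle=(\ba\cdot\bb)|\zeta|^2,\qquad
\|\nabla_{j,\bm0}u\|_2=\hbar\|\nabla u\|_2\quad(u\in H^1),
\end{equation}
where the second identity follows from the first by Plancherel's theorem.

We substitute $\psi=\ee^{im\bv\cdot\bx/\hbar}\phi$, which preserves $H^1$ and the $L^2$-norm. Conjugation by this phase turns $\nabla_{j,\bA}$ into $\nabla_{j,\bA}-m[\bv]$, and so it turns $\nabla_{j,\bA}^2$ into $\nabla_{j,\bA}^2-2m\bv\cdot\nabla_{\rS,\bA}+m^2\bv^2$. By \eqref{current} and \eqref{isometry} we also have $\bJ_j[\psi,\bA]=\bJ_j[\phi,\bA]+Q\bv|\phi|^2$. Hence, for divergence free $\bA\in D^1$, the pair \eqref{travel} solves \eqref{MSP} if
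\begin{align}
\Bigl(\frac1{c^2}(\bv\cdot\nabla)^2-\Delta\Bigr)\bA&=\frac{4\pi}cP\bigl(\bJ_j[\phi,\bA]+Q\bv|\phi|^2\bigr),\label{ELA}\\
\Bigl(\frac1{2m}\nabla_{j,\bA}^2-\frac Qc\bv\cdot\bA\Bigr)\phi&=\mu\phi,\label{ELphi}
\end{align}
with $\mu=\hbar\omega+\frac12m\bv^2-\EM$. Along \eqref{travel} the number $\EM$ is finite and independent of $t$ and $\omega$. Any real $\mu$ can thus be matched by a choice of $\omega$.

For $u,w\in H^1$ and a real vector field $\bA\in D^1$ define
\begin{align*}
h_{\bA}(u,w)&=\frac1{2m}\bigl(\nabla_{j,\bA}u,\nabla_{j,\bA}w\bigr)-\frac Qc\bigl((\bv\cdot\bA)u,w\bigr),\\
\F(\bA)&=\frac1{8\pi}\Bigl(\|\nabla\bA\|_2^2-\frac1{c^2}\|(\bv\cdot\nabla)\bA\|_2^2\Bigr).
\end{align*}
H\"older's inequality gives
\begin{equation}\label{holder}
\bigl\||\bA|u\bigr\|_2\le\|\bA\|_6\|u\|_3,
\end{equation}
so the Hermitian form $h_{\bA}$ is bounded on $H^1$, uniformly for $\bA$ in bounded subsets of $D^1$. Since $|\bv|<c$, the bounded quadratic form $\F$ on $D^1$ is nonnegative, and hence weakly lower semicontinuous. We shall minimize
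\[
\E(\phi,\bA)=h_{\bA}(\phi,\phi)+\F(\bA)
\]
over
\[
\Sl=\bigl\{(\phi,\bA)\in H^1\times D^1\bigm|\|\phi\|_2^2=\lambda,\ \dv\bA=0\bigr\}.
\]
Written in terms of $\psi$, this is the functional of \cite{PS} plus the constant $\frac12m\bv^2\lambda$.

\begin{lemma}\label{EL}
A minimizer $(\phi,\bA)$ of $\E$ on $\Sl$ satisfies \eqref{ELA} and \eqref{ELphi} with some $\mu\in\R$.
\end{lemma}

\begin{proof}
The function $\phi$ minimizes the Rayleigh quotient $h_{\bA}(u,u)/\|u\|_2^2$. If $\mu$ is the minimal value, then $h_{\bA}(u,\phi)=\mu(u,\phi)$ for all $u\in H^1$, which is \eqref{ELphi}.

The projection $P$ is a bounded symmetric Fourier multiplier, so it acts on every $H^s$, $s\in\R$. In particular it acts on $\bJ=\bJ_j[\phi,\bA]+Q\bv|\phi|^2\in L^1\subset H^{-2}$. For a real field $\ba\in C_0^\infty$ and $\varepsilon\in\R$ we have $(\phi,\bA+\varepsilon P\ba)\in\Sl$. Differentiating $\E$ at $\varepsilon=0$ and using \eqref{current}, we find
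\[
(\nabla\bA,\nabla P\ba)-\frac1{c^2}\bigl((\bv\cdot\nabla)\bA,(\bv\cdot\nabla)P\ba\bigr)=\frac{4\pi}c\int_{\R^3}\bJ\cdot P\ba\,\mathrm{d}\bx .
\]
On the left $P$ can be dropped, because each $\partial_k\bA$ is a divergence free $L^2$-field. On the right it can be moved onto $\bJ$. This gives \eqref{ELA}.
\end{proof}

\section{A Bound from below}\label{lower}

Define
\[
\alpha=\frac{K_S^3Q^2\sqrt\lambda}{\hbar c^2},\qquad \gamma=\frac{c^2-\bv^2-\beta_j|\bv|}{8\pi c^2}.
\]
The hypothesis \eqref{speed} says that $\gamma>0$.

\begin{proposition}\label{coercive}
Every $(\phi,\bA)\in\Sl$ satisfies
\begin{equation}\label{bound}
\frac1{2m}\|\nabla_{j,\bA}\phi\|_2^2+\gamma\|\nabla\bA\|_2^2\le4\E(\phi,\bA)+\frac{2m\alpha^2\lambda^2}{\gamma^2}|\bv|^4.
\end{equation}
Moreover, a subset of $\Sl$ on which $\E$ is bounded above is bounded in $H^1\times D^1$.
\end{proposition}

\begin{proof}
Put $T=\|\nabla_{j,\bA}\phi\|_2$, $B=\|\nabla\bA\|_2$ and $N=\frac{|Q|}c\||\bA|\phi\|_2$. By \eqref{current}, \eqref{isometry} and the triangle inequality,
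\begin{equation}\label{triangle}
\hbar\|\nabla\phi\|_2\le T+N.
\end{equation}
For $j=\rS$ we also have the diamagnetic inequality $\hbar\|\nabla|\phi|\|_2\le T$, which follows from $\hbar|\phi|\nabla|\phi|=\im\langle\phi,\nabla_{\rS,\bA}\phi\rangle$. Sobolev's inequality thus gives $\hbar\|\phi\|_6\le K_S(T+\delta N)$, where $\delta=0$ for $j=\rS$ and $\delta=1$ for $j=\rP$. From \eqref{holder} and $\|\phi\|_3^2\le\|\phi\|_2\|\phi\|_6$ we get
\[
N^2\le\frac{Q^2}{c^2}K_S^2B^2\sqrt\lambda\,\|\phi\|_6\le\alpha B^2(T+\delta N).
\]
This quadratic inequality implies
\begin{equation}\label{N}
N\le\delta\alpha B^2+B\sqrt{\alpha T}.
\end{equation}
The Cauchy-Schwarz inequality yields
\begin{equation}\label{rough}
\E(\phi,\bA)\ge\frac{T^2}{2m}+\frac{c^2-\bv^2}{8\pi c^2}B^2-|\bv|\sqrt\lambda\,N.
\end{equation}
Let $W=\frac{T^2}{2m}+\gamma B^2$, and let $W_0$ be the last term of \eqref{bound}. We insert \eqref{N} into \eqref{rough} and note that $\delta\alpha\sqrt\lambda=\beta_j/(8\pi c^2)$. Since $B^2\le W/\gamma$ and $T^2\le2mW$, we obtain
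\[
\E(\phi,\bA)\ge W-|\bv|B\sqrt{\alpha\lambda T}\ge W-W_0^{1/4}W^{3/4}\ge\tfrac14(W-W_0),
\]
the last step being Young's inequality. This proves \eqref{bound}. An upper bound on $\E$ now bounds $T$ and $B$, then $N$ by \eqref{N}, and finally $\|\nabla\phi\|_2$ by \eqref{triangle}.
\end{proof}

\section{Negativity of the Infimum}\label{sign}

By \eqref{bound}, the infimum $I=\inf_{\Sl}\E$ is finite. Following \cite{PS}, we determine its sign with widely spread trial states.

\begin{lemma}\label{negative}
We have $I<0$.
\end{lemma}

\begin{proof}
Take a real $\chi\in C_0^\infty$ equal to $1$ on the unit ball, and set $\bA_0=Q\,\nabla\times(\chi\,\bv\times\bx)$. This field is divergence free and equals $2Q\bv$ on the ball. Take $\phi_0\in C_0^\infty$ supported in the ball with $\|\phi_0\|_2^2=\lambda$. The pairs
\[
(\phi_R,\bA_R)(\bx)=R^{-3/2}(\phi_0,\bA_0)(\bx/R)
\]
belong to $\Sl$. As $R\to\infty$, the norms $\|\nabla\phi_R\|_2$, $\|\nabla\bA_R\|_2$ and $\||\bA_R|\phi_R\|_2$ are all $O(R^{-1})$. Hence
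\[
\E(\phi_R,\bA_R)=-\frac{2Q^2\bv^2\lambda}{c}R^{-3/2}+O(R^{-2}),
\]
which is negative for large $R$ because $\bv\ne\bm0$.
\end{proof}

\section{Construction of a Minimizer}\label{existence}

\subsection{Finding a Nonzero Weak Limit}

We first use translations to keep some of the mass in place. This device is due to Lieb \cite{Lieb} and Lions \cite{Lions}, and we include its standard proof.

\begin{lemma}\label{nonzero}
There are $(\phi_n,\bA_n)\in\Sl$ with $\E(\phi_n,\bA_n)\to I$ that converge weakly in $H^1\times D^1$ to a pair $(\phi,\bA)$ with $\phi\ne0$.
\end{lemma}

\begin{proof}
Take any minimizing sequence. It is bounded by Proposition \ref{coercive}. By \eqref{rough} and \eqref{holder} we have $-\E(\phi_n,\bA_n)\le C\|\phi_n\|_3$ with $C$ independent of $n$. Lemma \ref{negative} then gives $\liminf_n\|\phi_n\|_3>0$. Let $\Omega=(0,1)^3$. The embedding $H^1(\Omega)\subset L^3(\Omega)$, applied on each translate of $\Omega$, shows that
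\[
\|\phi_n\|_3^3\le\Bigl(\sup_{\bz\in\mathbb{Z}^3}\|\phi_n\|_{L^3(\bz+\Omega)}\Bigr)\sum_{\bz\in\mathbb{Z}^3}\|\phi_n\|_{L^3(\bz+\Omega)}^2
\le C'\|\phi_n\|_{H^1}^2\sup_{\bz\in\mathbb{Z}^3}\|\phi_n\|_{L^3(\bz+\Omega)}.
\]
Both $\E$ and $\Sl$ are translation invariant. After translating each pair $(\phi_n,\bA_n)$ we may therefore assume that $\liminf_n\|\phi_n\|_{L^3(\Omega)}>0$. Pass to a weakly convergent subsequence, with limit $(\phi,\bA)$. The Rellich-Kondrashov theorem gives $\phi_n\to\phi$ in $L^3(\Omega)$, so $\phi\neq0$.
\end{proof}

\subsection{The Cauchy-Schwarz Argument}

We do not need to decide whether $\|\phi\|_2^2=\lambda$.

\begin{theorem}\label{minimizer}
With $(\phi,\bA)$ as in Lemma \ref{nonzero}, the pair $\bigl(\sqrt\lambda\,\phi/\|\phi\|_2,\bA\bigr)$ minimizes $\E$ on $\Sl$.
\end{theorem}

\begin{proof}
The condition $\dv\bA_n=0$ passes to the weak limit, so this pair lies in $\Sl$. Along a subsequence $\F(\bA_n)$ converges to a number $F$, and $F\ge\F(\bA)$ by lower semicontinuity.

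We first check that
\begin{equation}\label{mixed}
h_{\bA_n}(\phi,\phi_n)\to h_{\bA}(\phi,\phi).
\end{equation}
By the Rellich-Kondrashov theorem, $\phi_n\to\phi$ and $\bA_n\to\bA$ in $L^2_{\mathrm{loc}}$. Thus $\nabla_{j,\bA_n}\phi_n\to\nabla_{j,\bA}\phi$ as distributions, and also weakly in $L^2$ since the sequence is bounded there. Moreover, $\||\bA_n-\bA|u\|_2\to0$ for $u\in C_0^\infty$. By \eqref{holder} and density the same holds for all $u\in L^3$, and in particular for $u=\phi$. Hence $\nabla_{j,\bA_n}\phi\to\nabla_{j,\bA}\phi$ and $(\bv\cdot\bA_n)\phi\to(\bv\cdot\bA)\phi$ strongly in $L^2$. Each of the two terms of $h_{\bA_n}(\phi,\phi_n)$ therefore pairs a strongly convergent sequence with a weakly convergent one, and \eqref{mixed} follows.

Now consider the Hermitian forms
\[
q_n(u,w)=h_{\bA_n}(u,w)+\frac{\F(\bA_n)-I}{\lambda}\,(u,w)
\]
on $H^1$. If $\|u\|_2^2=\lambda$, then $q_n(u,u)=\E(u,\bA_n)-I\ge0$. By homogeneity $q_n$ is nonnegative on all of $H^1$. Since $q_n(\phi_n,\phi_n)\to0$ and $q_n(\phi,\phi)$ is bounded, the Cauchy-Schwarz inequality gives
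\[
|q_n(\phi,\phi_n)|^2\le q_n(\phi,\phi)\,q_n(\phi_n,\phi_n)\to0.
\]
By \eqref{mixed} this means that $h_{\bA}(\phi,\phi)+\lambda^{-1}(F-I)\|\phi\|_2^2=0$. As $\phi\ne0$, we conclude that
\[
\E\Bigl(\frac{\sqrt\lambda\,\phi}{\|\phi\|_2},\bA\Bigr)=\frac{\lambda\,h_{\bA}(\phi,\phi)}{\|\phi\|_2^2}+\F(\bA)=I-F+\F(\bA)\le I.\qedhere
\]
\end{proof}

By Lemma \ref{EL} this minimizer solves \eqref{ELA} and \eqref{ELphi}. The proof of Theorem \ref{main} is complete.

\section{The Energy of Slow Waves}\label{energy}

The energy assigned in \cite{PS} to the wave \eqref{travel} is
\[
E_j(\bv,\psi,\bA)=\frac1{2m}\|\nabla_{j,\bA}\psi\|_2^2+\lambda\EM .
\]
It is shown there that for minimizers this equals $\frac12m\bv^2\lambda+O(|\bv|^3)$, so that the field does not alter the effective mass. The bound \eqref{bound} leads to a smaller error.

\begin{theorem}
There are $\theta,\kappa>0$, depending only on $j,\lambda,\hbar,c,Q$ and $m$, with the following property. If $0<|\bv|<\theta$, if $(\phi,\bA)$ minimizes $\E$ on $\Sl$, and if $\psi=\ee^{im\bv\cdot\bx/\hbar}\phi$, then
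\[
0\le E_j(\bv,\psi,\bA)-\frac{m\bv^2}2\lambda\le\kappa|\bv|^4.
\]
\end{theorem}

\begin{proof}
Multiplying $\phi$ by $\ee^{ism\bv\cdot\bx/\hbar}$ with $s\in\R$ affects only the kinetic term of $\E$. The quadratic polynomial $g(s)=\|(\nabla_{j,\bA}-sm[\bv])\phi\|_2^2$ is therefore minimal at $s=0$. Its leading coefficient is $m^2\bv^2\lambda$, so $g(1)=g(0)+m^2\bv^2\lambda$. Consequently
\[
E_j(\bv,\psi,\bA)-\frac{m\bv^2}2\lambda=\frac1{2m}\|\nabla_{j,\bA}\phi\|_2^2+\lambda\EM .
\]
Here $0\le\EM\le\frac3{8\pi}\|\nabla\bA\|_2^2$, because $|\nabla\times\bA|^2\le2|\nabla\bA|^2$ and $|\bv|<c$. Choose $\theta$ so that $\gamma\ge\frac1{16\pi}$ whenever $|\bv|<\theta$. Since $\E(\phi,\bA)=I<0$, the claim follows from \eqref{bound}.
\end{proof}

\end{document}
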